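\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\catC}{\mathscr{C}}
\newcommand{\catD}{\mathscr{D}}
\newcommand{\catV}{\mathscr{V}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\quo}[1]{\overline{#1}}
\newcommand{\Step}[1]{\smallskip\noindent{\it Step #1.}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title[Witt's Extension Theorem]{Witt's Extension Theorem beyond Semiperfect Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

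\begin{document}

\begin{abstract}
Witt's Extension Theorem is known to hold over semiperfect rings. We decide when it holds over any ring $A$ for which $A/\Jac(A)$ is \emph{von Neumann regular}: it is necessary and sufficient that hyperbolic spaces cancel over $A/\Jac(A)$ and that their isometries lift to $A$.

The theorem holds over all self-injective rings and all exchange rings with artinian primitive factors. For quadratic forms over a commutative ring it is equivalent to the exchange property, and for hermitian forms over a $C^*$-algebra it is equivalent to stable rank one. Over an arbitrary \emph{semilocal} ring, we determine exactly which isometries extend, and we confirm an expectation of First about the group generated by reflections.

Finally, we construct a \emph{unit-regular} ring over which Witt cancellation fails.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V,q)$ be a nondegenerate quadratic space over a field of characteristic not $2$. Much of the theory of quadratic forms rests on the following result.

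\begin{thm}[Witt]
Every isometry between two subspaces of $(V,q)$ is the restriction of an isometry of $(V,q)$.
\end{thm}

The statement makes sense for the quadratic spaces of Bak \cite{Bak} and Wall \cite{Wall}, which are defined over a \emph{unitary ring} $(A,\sigma,u,\Lambda)$. We say that \emph{Witt's Theorem holds over $A$} if every isometry between two summands of a unimodular quadratic space extends to an isometry of the whole space. The summands need not be unimodular.

\medskip

Reiter \cite{Reiter} proved an extension theorem for semilocal rings, under a restriction on the orthogonal complement of the summand. Keller \cite{Keller} showed that even cancellation can fail over such rings. First \cite[Th.~4.8, Cr.~4.9]{First} then removed the restriction for \emph{semiperfect} rings, that is, when $\quo A:=A/\Jac(A)$ is semisimple artinian and idempotents lift from $\quo A$ to $A$. As far as we know, this is the most general version of the unrestricted theorem in the literature. Cancellation of quadratic spaces is also known over commutative local-global rings, by work of Gille and Neher \cite{GN1,GN2}, but this concerns unimodular summands only.

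\medskip

Here we drop the lifting of idempotents and the artinian condition, and we look for conditions that are necessary as well as sufficient. Write $\Hyp(X)$ for the hyperbolic space of a projective module $X$. We prove the following, with no assumption that $2$ is invertible.
\begin{enumerate}
\item[(1)] Suppose that $\quo A$ is von Neumann regular. Then Witt's Theorem holds over $A$ if and only if hyperbolic spaces over $\quo A$ cancel and the maps $O(\Hyp(A^n))\to O(\Hyp(\quo A^n))$ are onto (Theorem~\ref{TH:main}). The first condition involves only projective modules and their duals. The second is automatic when idempotents lift.
\item[(2)] Over any semilocal ring, an isometry between summands of a unimodular space extends if and only if its Dickson invariant lies in a specified subgroup (Theorem~\ref{TH:semilocal}).
\item[(3)] Over every field there is a unit-regular algebra with involution over which hyperbolic spaces do not cancel (Theorem~\ref{TH:counter}).
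\end{enumerate}
Semiperfect rings are exchange rings of stable rank one, and it is natural to hope that Witt's Theorem holds over all rings with these two properties. By (3), it does not, and the first condition in (1) cannot be replaced by cancellation of modules.

\medskip

We also show that Witt's Theorem holds
\begin{enumerate}
\item[(a)] over all self-injective rings (Corollary~\ref{CR:comparable}), and all exchange rings whose primitive factors are artinian (Corollary~\ref{CR:exchange});
\item[(b)] for quadratic forms over a commutative ring if and only if it is an exchange ring (Corollary~\ref{CR:commutative});
\item[(c)] for hermitian forms over a unital $C^*$-algebra if and only if it has stable rank one (Corollary~\ref{CR:Cstar}).
\end{enumerate}
In addition, First's description of the group generated by reflections remains valid over all semilocal rings (Corollary~\ref{CR:reflections}).

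The proofs use a criterion valid over every ring: Witt's Theorem is equivalent to the existence of certain Lagrangian complements (Theorem~\ref{TH:criterion}). Such complements are familiar from Kreck's elementary surgery obstructions \cite{Kreck}, which Crowley and Sixt \cite{CS} related to embeddings of forms. A similar condition appears in the $\Lambda$-stable range of Bak and Tang \cite{BT}. The isometries we attach to these complements generalize the reflections of \cite{Reiter,First} and G.~E.~Wall's parametrization of isometries (see \cite[Ch.~11]{Taylor}).

\medskip

Section~\ref{sec:prelim} fixes notation, and section~\ref{sec:refl} constructs isometries from Lagrangians. The extension theorem and its applications are in section~\ref{sec:witt}. Section~\ref{sec:semilocal} treats semilocal rings, and section~\ref{sec:counter} contains the counterexample.

\section{Preliminaries}\label{sec:prelim}

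\subsection{Quadratic Forms}

We follow \cite[\S2.1]{First}. In a unitary ring $(A,\sigma,u,\Lambda)$, the map $\sigma$ is an anti-automorphism of $A$, and $u$ is a unit with $u^\sigma u=1$ and $a^{\sigma\sigma}=uau^{-1}$. The additive group $\Lambda$ lies between $\{a-a^\sigma u: a\in A\}$ and $\{a: a^\sigma u=-a\}$, and $a^\sigma\Lambda a\subseteq\Lambda$ for all $a$.

By a \emph{module} we mean a finitely generated projective right module. The dual $X^*=\Hom_A(X,A)$ is a right module via $(\xi a)(x)=a^\sigma\xi(x)$. We identify $x\in X$ with the element $\xi\mapsto\xi(x)^\sigma u$ of $X^{**}$. A sesquilinear form on $X$ is then a homomorphism $\beta:X\to X^*$, and $\beta^*(x,y)=\beta(y,x)^\sigma u$.

Let $\Lambda_X$ be the group of forms $\lambda$ with $\lambda^*=-\lambda$ and $\lambda(x,x)\in\Lambda$ for all $x$. Write $\beta\equiv\beta'$ when $\beta-\beta'\in\Lambda_X$. Then $\beta\equiv\beta^*$, and $f^*\Lambda_Xf\subseteq\Lambda_Y$ for any $f:Y\to X$. A block matrix $(\lambda_{ij})$ lies in $\Lambda_{X_1\oplus X_2}$ exactly when $\lambda_{ii}\in\Lambda_{X_i}$ and $\lambda_{12}=-\lambda_{21}^*$.

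A \emph{quadratic space} $(P,[\beta])$, or just $P$, is a module with a class of forms modulo $\equiv$. Its isometry group is $O(P)$. Orthogonality refers to $h=\beta+\beta^*$, and $P$ is \emph{unimodular} if $h$ is bijective. In that case $W^{\perp\perp}=W$ and $P/W^\perp\cong W^*$ for every summand $W$.

A bar denotes reduction modulo $\Jac(A)$. The ring $\quo A$ is a unitary ring, with the image of $\Lambda$ as form parameter.

\subsection{Lagrangians}

The \emph{hyperbolic space} $\Hyp(X)$ is $X\oplus X^*$ with the form whose pullback along any $\binom pr:Z\to X\oplus X^*$ is $p^*r$. It is isometric to $\Hyp(X^*)$ and to its own negative.

A summand $N$ of a unimodular space $M$ is \emph{totally isotropic} if $\beta|_N\equiv0$. It is a \emph{Lagrangian} if in addition $N^\perp=N$. We use four standard facts.
\begin{enumerate}
\item[(L1)] If $N$ is totally isotropic, then $M=\Hyp(N)\perp M'$ with $M'\cong N^\perp/N$. Indeed, let $i:N\to M$ be the inclusion and choose $w:N^*\to M$ with $i^*hw=1$. Then $w-iw^*\beta w$ has the same property and totally isotropic image. In particular, a Lagrangian $L$ gives $M=\Hyp(L)$.
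\item[(L2)] For $\lambda\in\Lambda_X$ and $\mu\in\Lambda_{X^*}$, the maps
\[
\veps^-_\lambda(x,\xi)=(x,\xi+\lambda x),\qquad \veps^+_\mu(x,\xi)=(x+\mu\xi,\xi)
\]
are isometries of $\Hyp(X)$. The Lagrangian complements of $X$ are the summands $\veps^+_\mu(X^*)$. The stabilizer of $X$ consists of the maps $(\alpha\oplus(\alpha^*)^{-1})\veps^+_\mu$ with $\alpha$ an automorphism of $X$.
\item[(L3)] Any space $(X,[\theta])$ embeds isometrically in $\Hyp(X)$ as the graph $\Gamma_\theta=\{(x,\theta x)\}$, and $X^*$ is a Lagrangian complement of $\Gamma_\theta$. Hence every unimodular space is an orthogonal summand of some $\Hyp(A^n)$.
\item[(L4)] Let $N\subseteq M$ be totally isotropic, and suppose $W\cap N=0$ and $W+N^\perp=M$. Let $W'$ be the image of $W\cap N^\perp$ in $N^\perp/N$. If $L'$ is a Lagrangian complement of $W'$, then its preimage $L\subseteq N^\perp$ is a Lagrangian complement of $W$, because $N^\perp=(W\cap N^\perp)\oplus L$.
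\end{enumerate}

\subsection{Regular Rings and Exchange Rings}

A ring is (von Neumann) \emph{regular} if $a\in aAa$ for all $a$. Over such a ring, kernels and images of homomorphisms are summands, and so are finite sums and intersections of summands. A regular ring is \emph{unit-regular} if and only if its modules cancel from direct sums \cite[Th.~1.11, 2.3, 4.5]{Goodearl}.

A ring $A$ is an \emph{exchange ring} if for every $a$ there is an idempotent $e\in aA$ with $1-e\in(1-a)A$. This class is closed under quotients and matrix rings, and its idempotents lift modulo every ideal. It contains every $A$ such that $\quo A$ is regular and idempotents lift from $\quo A$ \cite{Nicholson}.

We also need the following result of Yu \cite{Yu}. A nonzero exchange ring with zero Jacobson radical, artinian primitive factors and no nontrivial central idempotents is simple artinian.

\section{Reflections and Lagrangians}\label{sec:refl}

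In this section $(P,[\beta])$ is any quadratic space and $h=\beta+\beta^*$.

\begin{lem}\label{LM:refl}
Let $y:X\to P$ and $c:X\to X^*$ satisfy $c\equiv y^*\beta y$. Let $L$ be a Lagrangian complement of $\Gamma_c$ in $\Hyp(X)$, and define $t:X^*\to X$ by $(0,\xi)\in(t\xi,ct\xi)+L$. Then $s=1-yty^*h$ belongs to $O(P)$.
\end{lem}

\begin{proof}
Put $k=y^*h$. For any $t$ we have $\beta ytk\equiv k^*t^*y^*\beta^*$, and so
\begin{equation}\label{EQ:defect}
s^*\beta s-\beta\equiv k^*\big(t^*y^*\beta yt-t^*\big)k .
\end{equation}
Since $X^*$ is also a complement of $\Gamma_c$, the image of $\binom{-t}{1-ct}$ is all of $L$. Hence $t^*ct-t^*\equiv0$, and $s$ preserves $[\beta]$.

The image of $\binom{t^*}{1-c^*t^*}$ is orthogonal to $L$, so it lies in $L$. Hence $t-tc^*t^*\equiv0$. Adding each of these two relations to its dual, and using $c+c^*=y^*hy$, gives
\[
t+t^*=t^*(y^*hy)t=t(y^*hy)t^* .
\]
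Therefore $1-yt^*y^*h$ is a two-sided inverse of $s$.
\end{proof}

When $c$ is invertible we may take $L=X$, and we obtain
\[
s_{y,c}=1-yc^{-1}y^*h .
\]
For $X=A$ this is a \emph{reflection}. For $X=eA$ it is a quasi-reflection in the sense of \cite{First}.

\begin{lem}\label{LM:move}
Let $f,g:Q\to P$ satisfy $f^*\beta f\equiv g^*\beta g$, and let $w:Y\to P$ be any homomorphism. Put $z=f-g$, $X=Q\oplus Y$, $y=(z,w)$ and
\[
c=\begin{pmatrix}z^*hf&-g^*hw\\ w^*hf&w^*\beta w\end{pmatrix}.
\]
Then $c\equiv y^*\beta y$. If $\Gamma_c$ has a Lagrangian complement containing $Q$, then the resulting isometry $s$ satisfies $sf=g$.
\end{lem}

\begin{proof}
The upper left entry of $c-y^*\beta y$ is
\[
z^*\beta^*f+z^*\beta g\equiv f^*\beta z+z^*\beta g=f^*\beta f-g^*\beta g\equiv0 .
\]
The lower left entry is $m=w^*\beta^*f+w^*\beta g$, and the upper right entry is $-m^*$. This proves the first claim.

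Let $j:Q\to X$ be the inclusion, so that $cj=y^*hf$. For $x\in Q$ we have $(0,cjx)=(jx,cjx)-(jx,0)$, and the last vector lies in the complement. Thus $tcj=j$, and $sf=f-yj=g$.
\end{proof}

\begin{cor}\label{CR:congruent}
Let $P$ be unimodular, and let $f,g:Q\to P$ be split injections with $f^*\beta f\equiv g^*\beta g$ and $\quo f=\quo g$. Then $g=sf$ for some $s\in O(P)$ with $\quo s=1$.
\end{cor}

\begin{proof}
Take $Y=Q^*$ and choose $w$ with $f^*hw=1$. Then $\quo y=(0,\quo w)$ and $\quo c=\left(\begin{smallmatrix}0&-1\\1&b\end{smallmatrix}\right)$ for some $b$. So $c$ is invertible, and $\quo c^{\,-1}=\left(\begin{smallmatrix}b&1\\-1&0\end{smallmatrix}\right)$. The isometry $s=s_{y,c}$ has the required properties.
\end{proof}

\section{Witt's Extension Theorem}\label{sec:witt}

\subsection{A General Criterion}

Call a summand $W$ of a unimodular space $M$ \emph{balanced} if $M$ is isometric to the hyperbolic space of the module $W$. By (L1), this is necessary for $W$ to have a Lagrangian complement.

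Condition (d) below is the refined form of Witt's Theorem that \cite[Th.~4.8]{First} establishes for semiperfect rings. All our positive results therefore hold in that form.

\begin{thm}\label{TH:criterion}
The following are equivalent for any unitary ring.
\begin{enumerate}
\item[(a)] Witt's Theorem holds over $A$.
\item[(b)] For all $n$, every summand $W\cong A^n$ of $\Hyp(A^n)$ has a Lagrangian complement.
\item[(c)] Every balanced summand has a Lagrangian complement.
\item[(d)] Let $Q,S,V$ be summands of any quadratic space $P$ such that $h$ maps $V$ onto $Q^*$ and onto $S^*$. Let $\psi:Q\to S$ be an isometry with $\psi x-x\in V$ for all $x\in Q$. Then $\psi$ extends to some $\vphi\in O(P)$ with $\im(\vphi-1)\subseteq V$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). By (L3), $W$ is isometric to a summand of $\Hyp(A^n)$ that has a Lagrangian complement. Extend this isometry to $\Hyp(A^n)$.

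(b)$\Rightarrow$(c). Let $W\subseteq M$ be balanced, and choose $N$ with $W\oplus N\cong A^n$. Then $W\oplus N$ has a Lagrangian complement $L$ in $M\perp\Hyp(N)\cong\Hyp(A^n)$. Since $W\oplus N\subseteq N^\perp$, we have
\[
N^\perp=W\oplus N\oplus(L\cap N^\perp).
\]
So the image of $L\cap N^\perp$ in $N^\perp/N=M$ is a totally isotropic complement of $W$. As $L\oplus N$ is a summand, $(L\cap N^\perp)^\perp=L\oplus N$. Hence $(L\cap N^\perp)+N$ is its own orthogonal, and the complement is a Lagrangian.

(c)$\Rightarrow$(d). Use Lemma~\ref{LM:move}, with $f$ and $w$ the inclusions of $Q$ and $Y=V$, and with $g=\psi$. Write $c=(c_{ij})$. By hypothesis $c_{12}$ is onto. Also $c_{21}$ is the dual of a surjection, so it is a split injection.

Consider the totally isotropic summand $N=Q$ of $\Hyp(X)=\Hyp(Q)\perp\Hyp(V)$. These properties of $c$ give $\Gamma_c\cap N=0$ and $\Gamma_c+N^\perp=\Hyp(X)$. Let $W$ be the image of $\Gamma_c\cap N^\perp$ in $N^\perp/N=\Hyp(V)$. It is the image of the summand $\ker(c_{11},c_{12})$ of $Q\oplus V$ under the split injection
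\[
(x,v)\mapsto(v,\,c_{21}x+c_{22}v).
\]
Thus $W$ is a summand. With $V_0=\ker c_{12}$, we have $W\cong Q\oplus V_0$ and $V\cong Q^*\oplus V_0$. Hence $\Hyp(W)\cong\Hyp(V)$, and $W$ is balanced.

By (c) and (L4), $\Gamma_c$ has a Lagrangian complement containing $Q$. The resulting isometry $s$ extends $\psi$, and $\im(s-1)\subseteq\im y\subseteq V$.

(d)$\Rightarrow$(a). Take $V=P$.
\end{proof}

Applying (d) with $Q$ unimodular and $V=P$ shows that, under these conditions, unimodular spaces cancel from arbitrary orthogonal sums.

\subsection{Reduction Modulo the Radical}

\begin{lem}\label{LM:lift}
Let $X$ be an $A$-module.
\begin{enumerate}
\item[(i)] The isometries $\veps^-_\lambda$, $\veps^+_\mu$ of $\Hyp(\quo X)$, and those stabilizing $\quo X$, lift to $O(\Hyp(X))$.
\item[(ii)] If $L$ is a Lagrangian of $\Hyp(X)$, then every Lagrangian complement of $\quo L$ is the reduction of a Lagrangian.
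\item[(iii)] If $\rho\in O(\Hyp(\quo X))$ and $\rho\quo X$ is the reduction of a Lagrangian, then $\rho$ lifts.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\Lambda_X\to\Lambda_{\quo X}$ is onto. This is clear for free $X$; in general, extend a form by zero to a free module, lift it and restrict. Automorphisms of $\quo X$ lift by Nakayama's Lemma. Now (i) and (ii) follow from (L1) and (L2).

In (iii), write $\rho\quo X=\quo L$. Then $L\cong X$, so $L=\vphi X$ for some isometry $\vphi$, by (L1). Apply (i) to $\quo\vphi^{\,-1}\rho$.
\end{proof}

\begin{thm}\label{TH:radical}
Witt's Theorem holds over $A$ if and only if it holds over $\quo A$ and $O(\Hyp(A^n))\to O(\Hyp(\quo A^n))$ is onto for all $n$.
\end{thm}

\begin{proof}
Put $X=A^n$ and use Theorem~\ref{TH:criterion}(b).

Suppose Witt's Theorem holds over $A$. A summand of $\Hyp(\quo X)$ isomorphic to $\quo X$ lifts to a summand $W\cong X$. If $L$ is a Lagrangian complement of $W$, then $\quo L$ is one for $\quo W$. So the theorem holds over $\quo A$. Now take $\quo W=\rho\quo X$ for a given isometry $\rho$. Parts (ii) and (iii) of Lemma~\ref{LM:lift} show that $\rho$ lifts.

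Conversely, let $W\cong X$ be a summand of $\Hyp(X)$. A Lagrangian complement of $\quo W$ is isomorphic to $\quo W^*\cong\quo X$. By (L1) and surjectivity, it equals $\quo\vphi\quo X$ for some $\vphi\in O(\Hyp(X))$. By Nakayama's Lemma, $\vphi X$ is a complement of $W$.
\end{proof}

\subsection{Regular Rings}

We say that \emph{hyperbolic spaces cancel} if $\Hyp(X)\perp\Hyp(Z)\cong\Hyp(Y)\perp\Hyp(Z)$ implies $\Hyp(X)\cong\Hyp(Y)$. Over a regular ring, the next lemma turns this into a condition on modules alone.

\begin{lem}\label{LM:normal}
Let $A$ be regular. Every Lagrangian $L$ of $\Hyp(X)$ has the form
\begin{equation}\label{EQ:normal}
L=\veps^+_\mu(X_1\oplus X_2^*),\qquad X=X_1\oplus X_2,\quad\mu\in\Lambda_{X^*},
\end{equation}
with $X_1=L\cap X$. Consequently, $\Hyp(X)\cong\Hyp(Y)$ if and only if $X\cong X_1\oplus X_2$ and $Y\cong X_1\oplus X_2^*$ for some $X_1,X_2$.
\end{lem}

\begin{proof}
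Choose a complement $X_2$ of $X_1=L\cap X$ in $X$. Since $X_1\subseteq L\subseteq X_1^\perp$, we have $L=X_1\oplus L'$ for a Lagrangian $L'$ of $\Hyp(X_2)$. Now $L'\cap X_2=0$, and taking orthogonals gives $L'+X_2=\Hyp(X_2)$. Apply (L2), and extend $\mu$ by zero.
\end{proof}

\begin{prp}\label{PR:regular}
Witt's Theorem holds over a regular unitary ring if and only if hyperbolic spaces cancel.
\end{prp}

\begin{proof}
Necessity is clear. Assume that hyperbolic spaces cancel, and let $W$ be a balanced summand of $M$. We construct a Lagrangian complement. Choose a Lagrangian $X$ of $M$, and put $K=W\cap X$ and $K'=W^\perp\cap X$.

\Step1 We reduce to the case $X=K+K'$. Write $X=(K+K')\oplus R$. Then $W\cap R=0$ and $W+R^\perp=(W^\perp\cap R)^\perp=M$. Let $W'$ be the image of $W\cap R^\perp$ in $M'=R^\perp/R$. We have $W\cong W'\oplus R^*$, so
\[
\Hyp(W')\perp\Hyp(R)\cong M\cong\Hyp(X/R)\perp\Hyp(R).
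\]
By cancellation, $W'$ is balanced in $M'=\Hyp(X/R)$. The images of $K$ and $K'$ lie in $W'$ and $W'^\perp$ respectively, and they span $X/R$. By (L4), we may replace $(M,W,X)$ with $(M',W',X/R)$.

\Step2 We reduce to the case $X=K\oplus K'$. The summand $N=K\cap K'$ is totally isotropic, and $N\subseteq W\subseteq N^\perp$. So $M=\Hyp(N)\perp M'$ with $W=N\oplus W'$ and $X=N\oplus X'$, where $W',X'\subseteq M'$. By cancellation, $W'$ is balanced in $M'=\Hyp(X')$. If $L'$ is a Lagrangian complement of $W'$, then $N^*\oplus L'$ is one of $W$. Passing to $M'$ replaces $K$ and $K'$ with $K/N$ and $K'/N$.

\Step3 Now $X=K\oplus K'$, so $K^\perp\cap K'^\perp=X$. Since $W\subseteq K'^\perp$ and $W^\perp\subseteq K^\perp$, this gives
\[
W\cap K^\perp=K,\qquad W^\perp\cap K'^\perp=K',\qquad W\cap W^\perp=K\cap K'=0 .
\]
Thus $M=W\perp W^\perp$, with $W\cong\Hyp(K)$ and $W^\perp\cong\Hyp(K')$. As $W\cong K\oplus K^*$ is balanced,
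\[
\Hyp(K)\perp\Hyp(K)\cong M\cong\Hyp(K)\perp\Hyp(K').
\]
Hence $\Hyp(K)\cong\Hyp(K')$, and there is an isometry from $W$ onto the negative of $W^\perp$. Its graph is a Lagrangian complement of $W$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{TH:main}
Let $(A,\sigma,u,\Lambda)$ be a unitary ring with $\quo A$ regular. Then Witt's Theorem holds over $A$ if and only if
\begin{enumerate}
\item[(1)] hyperbolic spaces over $\quo A$ cancel, and
\item[(2)] $O(\Hyp(A^n))\to O(\Hyp(\quo A^n))$ is onto for all $n$.
\end{enumerate}
Condition (2) holds whenever idempotents lift from $\quo A$ to $A$.
\end{thm}

\begin{proof}
The equivalence follows from Theorem~\ref{TH:radical} and Proposition~\ref{PR:regular}. If idempotents lift, then $\mathrm M_n(A)$ is an exchange ring, so direct sum decompositions of $\quo A^n$ lift. By \eqref{EQ:normal} and Lemma~\ref{LM:lift}(i), every Lagrangian of $\Hyp(\quo A^n)$ lifts. Now use Lemma~\ref{LM:lift}(iii).
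\end{proof}

\subsection{Applications}

\begin{cor}\label{CR:comparable}
Suppose that $\quo A$ is unit-regular, that idempotents lift, and that one of the following holds.
\begin{enumerate}
\item[(1)] Every $\quo A$-module is isomorphic to its dual.
\item[(2)] For all $\quo A$-modules $X,Y$ there is a central idempotent $e$ such that $Xe$ embeds in $Ye$ and $Y(1-e)$ embeds in $X(1-e)$.
\end{enumerate}
Then Witt's Theorem holds over $A$. In particular, it holds over all semiperfect and all right self-injective unitary rings.
\end{cor}

\begin{proof}
We check that hyperbolic spaces over $\quo A$ cancel. Suppose $\Hyp(X\oplus Z)\cong\Hyp(Y\oplus Z)$.

In case (1), Lemma~\ref{LM:normal} gives $X\oplus Z\cong Y\oplus Z$, so $X\cong Y$.

In case (2), write $X\cong T\oplus X'$ and $Y\cong T\oplus Y'$ with $X'e=0=Y'(1-e)$. Cancellation of modules gives $X'\oplus X'^*\cong Y'\oplus Y'^*$. Multiplying by $1-e$ shows that $X'$ embeds in $Y'^*$. Multiplying by $e$ and dualizing shows that $Y'^*$ embeds in $X'$. By unit-regularity $X'\cong Y'^*$, and so $\Hyp(X)\cong\Hyp(Y)$.

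Semisimple rings satisfy (2), which covers semiperfect rings. If $A$ is right self-injective, then idempotents lift and $\quo A$ is regular and right self-injective \cite[Th.~13.1]{Lam}. Because of $\sigma$, the ring $\quo A$ is also left self-injective. Such a ring is unit-regular and satisfies (2) \cite[Ch.~9]{Goodearl}.
\end{proof}

The method also reaches rings for which $\quo A$ is not regular. The next class contains the semiperfect rings and all exchange rings satisfying a polynomial identity.

\begin{cor}\label{CR:exchange}
Witt's Theorem holds over every unitary ring $A$ that is an exchange ring with artinian primitive factors.
\end{cor}

\begin{proof}
Let $W\cong A^n$ be a summand of $\Hyp(A^n)$. Call a $\sigma$-stable ideal $\mathfrak a$ \emph{good} if the reduction of $W$ modulo $\mathfrak a$ has a complement of the form \eqref{EQ:normal}. This is witnessed by finitely many equations in an idempotent matrix, the form $\mu$ and an inverse matrix. So if the union of a chain of ideals is good, then some member is good.

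Suppose that $0$ is not good. By Zorn's Lemma, we may pass to a quotient and assume in addition that every nonzero $\sigma$-stable ideal is good. Idempotent matrices and forms $\mu$ lift modulo $\Jac(A)$, so $\Jac(A)=0$.

A nontrivial $\sigma$-fixed central idempotent would split $A$ as a product of two unitary rings, and $0$ would be good. So there is none. For a nontrivial central idempotent $e$, both $ee^\sigma$ and $(1-e)(1-e^\sigma)$ must then vanish, that is, $e^\sigma=1-e$. It follows that $A$ is a product of at most two rings without nontrivial central idempotents.

By Yu's result, $A$ is semisimple artinian. Then $0$ is good, by Corollary~\ref{CR:comparable} and Lemma~\ref{LM:normal}. This contradiction proves condition (b) of Theorem~\ref{TH:criterion}.
\end{proof}

\begin{cor}\label{CR:commutative}
Let $A$ be commutative, with $\sigma=\mathrm{id}$, $u=1$ and $\Lambda=0$. Then Witt's Theorem holds over $A$ if and only if $A$ is an exchange ring.
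\end{cor}

\begin{proof}
Corollary~\ref{CR:exchange} gives sufficiency. Conversely, let $a\in A$. The summand $(a,1-a)A$ of $\Hyp(A)$ has a Lagrangian complement $(p,r)A$. Then $pr=0$, and after scaling, $ar-(1-a)p=1$. So $e=ar$ is an idempotent in $aA$ with $1-e\in(1-a)A$.
\end{proof}

\begin{cor}\label{CR:Cstar}
Witt's Theorem holds for hermitian forms over a unital complex $C^*$-algebra $A$ if and only if $A$ has stable rank one.
\end{cor}

\begin{proof}
Identify $\Hyp(A^n)$ with $A^n\oplus A^n$, carrying the hermitian form $\mathrm{diag}(1,-1)$, and put $B=\mathrm M_n(A)$. A Lagrangian isomorphic to $A^n$ is the image of some $\binom pr$ with $p^*p=r^*r$ invertible. We may normalize so that $p^*p=1$. The vectors $((1-pp^*)x,0)$ are orthogonal to the Lagrangian, hence lie in it, hence vanish. So $p$ is unitary, and likewise $r$. These Lagrangians are therefore exactly the graphs of unitaries.

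Condition (b) of Theorem~\ref{TH:criterion} now says that, for all $n$, whenever $Ba+Bb=B$ there is a unitary $v\in B$ with $b-va$ invertible. By Goodearl and Menal \cite[Th.~4.1]{GM}, a unital $C^*$-algebra $B$ has this property if and only if it has stable rank one. Finally, stable rank one passes from $A$ to $\mathrm M_n(A)$ \cite{Vaserstein}.
\end{proof}

\section{Semilocal Rings}\label{sec:semilocal}

Throughout this section $A$ is semilocal. We use the structure theory in \cite[\S2.2--2.3]{First}. After a conjugation, which changes neither isometries nor reflections, we have $\quo A=\prod_iA_i$ with $A_i=\mathrm M_{n_i}(D_i)$ and $\sigma$ acting by conjugate transposition. Here $D_i$ is a division ring with involution, or the product of a division ring and its opposite with the exchange involution. A space $\quo P=\prod_iP_i$ is equivalent to the family of spaces $P_{(i)}=P_ie_{11}$ over the rings $D_i$.

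Let $I$ be the set of \emph{split-orthogonal} indices, that is, those for which the form parameter of $D_i$ is zero. For $i\in I$, the ring $D_i$ is a field and $P_{(i)}$ is a classical quadratic space. For $i\notin I$, the form parameter contains a unit; in the product case, $(1,-1)$ is one.

\subsection{Dickson's Invariant}

For unimodular $P$ and $\rho\in O(\quo P)$, put
\[
\Delta(\rho)=\big(\dim\im(1-\rho_{(i)})\bmod2\big)_{i\in I}\in(\Z/2\Z)^I .
\]
We recall three facts from \cite[Ch.~11]{Taylor}. The map $\Delta$ is a homomorphism. Its $i$-th coordinate is $1$ on reflections of $P_{(i)}$. If $L$ is a Lagrangian of $P_{(i)}$, that coordinate equals $\dim L/(L\cap\rho_{(i)}L)$ modulo $2$. Define the subgroup
\[
\Omega(A)=\{\Delta(\quo\vphi):\vphi\in O(\Hyp(A^n)),\ n\geq1\}\subseteq(\Z/2\Z)^I .
\]

Closely related lifting results were obtained from reflections in \cite[\S5]{First} and \cite[\S1]{First2}; see \cite{GN2} for the commutative case. The following version has no exceptions.

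\begin{prp}\label{PR:dickson}
Let $P$ be unimodular. Then $\rho\in O(\quo P)$ lifts to $O(P)$ if and only if $\Delta(\rho)\in\Omega(A)$.
\end{prp}

\begin{proof}
Necessity follows from (L3). For sufficiency, first let $P=\Hyp(X)$ with $X=A^n$, and let $\Delta(\rho)=0$. Write $\rho\quo X=\veps^+_\mu(X_1\oplus X_2^*)$ as in Lemma~\ref{LM:normal}. Cancellation of modules gives $X_2\cong X_2^*$, so each $(X_2)_{(i)}$ is free over $D_i$. Its rank is even for $i\in I$, because $\Delta(\rho)=0$.

Hence $\Lambda_{X_2}$ contains an invertible form $\lambda$: take it alternating for $i\in I$ and diagonal for $i\notin I$. Then $\nu=-\lambda^{-1}$ lies in $\Lambda_{X_2^*}$. Extending $\lambda$ and $\nu$ by zero, we get
\[
\rho\quo X=\veps^+_\mu\veps^+_\nu\veps^-_\lambda\quo X .
\]
So $\rho$ lifts, by Lemma~\ref{LM:lift}(i).

In general, choose $n$ so large that $P\perp T=\Hyp(A^n)$ for some $T$, and $\Delta(\rho)=\Delta(\quo\vphi)$ for some $\vphi\in O(\Hyp(A^n))$. By the first case, $\quo\vphi^{\,-1}(\rho\perp1)$ lifts. So $\rho\perp1$ lifts to an isometry $\chi$. By Corollary~\ref{CR:congruent}, we may change $\chi$, keeping its reduction, so that $\chi|_T=1$. Then $\chi$ preserves $P$, and $\chi|_P$ lifts $\rho$.
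\end{proof}

Since $\Delta$ maps $O(\Hyp(\quo A))$ onto $(\Z/2\Z)^I$, the proposition shows that $n=1$ suffices in the definition of $\Omega(A)$.

\begin{thm}\label{TH:semilocal}
Let $P$ be a unimodular space over a semilocal unitary ring, and let $\psi:Q\to S$ be an isometry between summands of $P$. Choose $\rho\in O(\quo P)$ extending $\quo\psi$. Let $I(Q)$ be the set of $i\in I$ for which the quadratic form is not identically zero on $Q_{(i)}^\perp$. Then $\psi$ extends to $P$ if and only if
\[
\Delta(\rho)\in\Omega(A)+(\Z/2\Z)^{I(Q)} .
\]
Moreover, Witt's Theorem holds over $A$ if and only if $\Omega(A)=(\Z/2\Z)^I$.
\end{thm}

\begin{proof}
The isometry $\rho$ exists by Corollary~\ref{CR:comparable}. Let $G\subseteq O(\quo P)$ be the pointwise stabilizer of $\quo Q$. By Corollary~\ref{CR:congruent}, $\psi$ extends if and only if some element of $\rho G$ lifts. By Proposition~\ref{PR:dickson}, it remains to show that $\Delta(G)=(\Z/2\Z)^{I(Q)}$.

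For $i\in I(Q)$, the group $G$ contains a reflection of $P_{(i)}$ along a vector of $Q_{(i)}^\perp$. Now let $i\in I\setminus I(Q)$, and let $\gamma\in O(P_{(i)})$ fix $Q_{(i)}$ pointwise. Then $V=\im(1-\gamma)$ lies in $Q_{(i)}^\perp$. The rule $b(x-\gamma x,v)=h(x,v)$ defines a nondegenerate bilinear form on $V$, and $b(v,v)=\beta(v,v)=0$. So $b$ is alternating and $\dim V$ is even.

The last assertion follows from Theorem~\ref{TH:radical} and Proposition~\ref{PR:dickson}.
\end{proof}

\begin{remark}
For unimodular $P$, the earlier extension theorems are the two extreme cases of Theorem~\ref{TH:semilocal}. The hypothesis of \cite[Th.~6.2]{Reiter}, with $V=P$ in the notation of \cite[Rm.~4.12]{First}, is $I(Q)=I$. The semiperfect rings of \cite{First} have $\Omega(A)=(\Z/2\Z)^I$.
\end{remark}

\subsection{Generation by Reflections}

Let $O'(P)$ be the subgroup of $O(P)$ generated by reflections.

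\begin{thm}\label{TH:reflections}
Assume that $D_i\ncong\F_2$ for all $i\in I$. Let $P$ be a unimodular space admitting a reflection. Then $O'(P)$ is the inverse image of $O'(\quo P)$ in $O(P)$.
\end{thm}

\begin{proof}
Reflections of $\quo P$ lift. So it is enough to find $s\in O'(P)$ such that every $\vphi\in O(P)$ with $\quo\vphi=\quo s$ lies in $O'(P)$.

\Step1 Call $y\in P$ \emph{reflecting} if $\beta(y,y)+\Lambda$ contains a unit. We claim that such vectors generate $P$. The condition can be checked in each $P_i$, and each $P_i$ has a reflecting vector. By Nakayama's Lemma, it suffices to prove the claim for $P_i$.

If $v\in P_{(i)}$ is reflecting over $D_i$, then $\sum_jve_{1j}$ is reflecting over $A_i$. Indeed, modulo the form parameter, its Gram matrix is triangular with invertible diagonal. So it suffices to treat $P_{(i)}$. There are three cases.
\begin{itemize}
\item If $i\notin I$ and $D_i$ is a division ring, every vector is reflecting.
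\item If $D_i$ is a product, all vectors $v\cdot(1,0)$ and $v\cdot(0,1)$ are reflecting.
\item If $i\in I$ and $P_{(i)}\neq0$, choose a reflecting $v$. For any $x$, the value of the form on $x+va$ is a quadratic polynomial in $a$. As $|D_i|\geq3$, some $x+va$ is reflecting.
\end{itemize}

\Step2 Let $y=(y_1,y_2)$, and let $c=\left(\begin{smallmatrix}c_1&m\\0&c_2\end{smallmatrix}\right)\equiv y^*\beta y$ with $c_1,c_2$ invertible. Then $m=y_1^*hy_2$, and inverting $c$ gives $s_{y,c}=s_{y_1,c_1}s_{y_2,c_2}$.

It follows that $s_{y,c}\in O'(P)$ whenever $X=A^n$ and all leading principal submatrices of $c$ are invertible. Indeed, the Gram--Schmidt process makes $c$ upper triangular with invertible diagonal, and a change of basis of $X$ does not affect $s_{y,c}$.

\Step3 By Step~1, there are a surjection $y:X=A^n\to P$ and an upper triangular $c\equiv y^*\beta y$ with invertible diagonal. Put $s=s_{y,c}$, and let $\quo\vphi=\quo s$.

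Write $X=X_0\oplus P$ with $y=(0,1)$. An invertible $t=(t_{ij})_{i,j=0,1}:X^*\to X$ satisfies $t^{-1}\equiv y^*\beta y$ if and only if $t^*y^*\beta yt\equiv t^*$. In blocks, this reads
\[
t_{10}^*\beta t_{10}\equiv t_{00}^*,\qquad t_{01}^*=t_{11}^*ht_{10}-t_{10},\qquad t_{11}^*\beta t_{11}\equiv t_{11}^* .
\]
In that case $s_{y,t^{-1}}=1-t_{11}h$.

Start with $t=c^{-1}$. Replace $t_{11}$ by $(1-\vphi)h^{-1}$, and redefine $t_{01}$ by the middle equation. The third condition still holds, by \eqref{EQ:defect} with $y=1$. The new map $t'$ has the same reduction as $t$. So $c'=t'^{-1}$ exists and has invertible leading principal submatrices. By Step~2, $\vphi=s_{y,c'}\in O'(P)$.
\end{proof}

The next statement is \cite[Th.~5.8(ii)]{First} when $A$ is semiperfect. For semilocal $A$, First proved it when $P$ is free and expected it when $P$ is a progenerator.

\begin{cor}\label{CR:reflections}
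In the setting of Theorem~\ref{TH:reflections}, assume also that $P_{(i)}\ncong D_i$ whenever $D_i\cong\F_2\times\F_2$. Then $O'(P)$ consists of the $\vphi\in O(P)$ for which $\Delta(\quo\vphi)$ is $0$ or $(n_i\bmod2)_{i\in I}$.
\end{cor}

\begin{proof}
Apply the semiperfect case to $\quo A$, and use Theorem~\ref{TH:reflections}.
\end{proof}

\section{A Unit-Regular Counterexample}\label{sec:counter}

For a ring $B\times B^{\mathrm{op}}$ with the exchange involution and $B$ regular, cancellation of hyperbolic spaces just means that $B$ is unit-regular. For general involutions it is a stronger condition.

\begin{thm}\label{TH:counter}
For every field $K$ there are a unit-regular $K$-algebra $A$ with a $K$-linear involution, and $A$-modules $N,U,U'$, such that
\[
\Hyp(U)\perp\Hyp(N)\cong\Hyp(U')\perp\Hyp(N)\qquad\text{and}\qquad\Hyp(U)\ncong\Hyp(U')
\]
for $u=\pm1$ and every form parameter.
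\end{thm}

The building block is a version of Bergman's regular rings of Toeplitz operators \cite[Ex.~4.26, 5.10]{Goodearl}. Related rings were used in \cite{MM}, and in \cite{Goodearl2} to produce torsion in $K_0$.

\subsection{Toeplitz Extensions}

Let $\catV$ be the category of \emph{dual pairs}. An object is a pair of $K$-vector spaces with a nondegenerate pairing. A morphism is a linear map of the first spaces that has an adjoint. Direct sums (possibly infinite) and tensor products are formed componentwise, and swapping the two spaces gives a duality $*$.

Let $\mathcal O$ be the pair $(K[[z]],\,z^{-1}K[z^{-1}])$ with the residue pairing. For $f\in K((z))$, let $T_f\in\End(\mathcal O)$ be multiplication by $f$ followed by deletion of the polar part. Its adjoint multiplies by $f$ and keeps the polar part. The map $T_fT_g-T_{fg}$ has finite rank, and it is zero when $g\in K[[z]]$. For nonzero objects $B,C$, put
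\[
E(B,C)=(\mathcal O\otimes B)\oplus(\mathcal O^*\otimes C),\qquad\tau_f=(T_f\otimes1)\oplus(T_f^*\otimes1).
\]
Then $E(B,C)^*=E(C^*,B^*)$, and the adjoint of $\tau_f$ is the corresponding $\tau_f$.

We work with $K$-linear subcategories $\catD$ of $\catV$ that are generated by finitely many objects under finite sums and images of their own idempotents. Objects with different names are regarded as distinct, even if they are isomorphic in $\catV$. Call $\catD$ \emph{regular} if its endomorphism rings are regular.

Given $B,C\in\catD$, let $\catD\langle E\rangle$ be the category generated by $\catD$, a new object $E=E(B,C)$, the maps $\tau_f$, and the \emph{coordinate maps}. These are the maps $B\to E$, $C\to E$, $E\to B$ and $E\to C$ defined by vectors of $\mathcal O$ and $\mathcal O^*$.

\begin{lem}\label{LM:toeplitz}
Let $\catD$ be regular.
\begin{enumerate}
\item[(i)] $\catD\langle E\rangle$ is regular and contains $\catD$ as a full subcategory.
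\item[(ii)] Objects of $\catD\langle E\rangle$ have an additive rank, which is $1$ on $E$ and $0$ on $\catD$. Objects of equal rank can be written as $Z\oplus D$ and $Z\oplus D'$, up to isomorphism, with $D,D'\in\catD$.
\item[(iii)] $E\cong E'\oplus B\cong E'\oplus C$ for some $E'$. Hence $E\oplus B\cong E\oplus C$.
\item[(iv)] $K_0(\catD\langle E\rangle)=K_0(\catD)/\langle[B]-[C]\rangle\oplus\Z[E]$.
\end{enumerate}
\end{lem}

\begin{proof}
Composing a coordinate map with $\tau_f$ gives another coordinate map. A coordinate map into $E$ followed by one out of $E$ is a scalar or zero. So $\catD$ is full.

Call a morphism \emph{small} if it factors through an object of $\catD$. Every endomorphism of $E$ is some $\tau_f$ plus a small map. Here $f$ is unique, because the image of a small map involves only finite-dimensional subspaces of $\mathcal O$ and $\mathcal O^*$. Thus the quotient by small maps is the category of finite-dimensional $K((z))$-vector spaces. The dimension there is the rank, and objects of rank $0$ are isomorphic to objects of $\catD$.

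Finitely many vectors of $\mathcal O$ and $\mathcal O^*$ always lie in a finite-dimensional nondegenerate subpair. So a small endomorphism $x$ of $E^r\oplus D$ satisfies $x=exe$ for an idempotent $e$ whose image is isomorphic to an object of $\catD$. The ideal of small maps is therefore regular. The quotient is regular too, and (i) follows from \cite[Lm.~1.3]{Goodearl}.

For (ii), lift an isomorphism of the quotient category to a morphism $x$. Take $Z=\im x$, $D=\ker x$ and $D'=\coker x$.

For (iii), the products $\tau_{z^{-1}}\tau_z$ and $\tau_z\tau_{z^{-1}}$ are idempotents with kernels $z^{-1}\otimes C$ and $1\otimes B$ respectively.

For (iv), use the exact sequence of the ideal of small maps,
\[
K((z))^\times\to K_0(\catD)\to K_0(\catD\langle E\rangle)\to\Z\to0 .
\]
Its first map is the index $f\mapsto[\ker\tau_f]-[\coker\tau_f]$; see \cite{MM}. The index is $0$ on $K[[z]]^\times$, and it is $[C]-[B]$ on $z$.
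\end{proof}

\subsection{The Construction}

Let $Y$ be the direct sum of countably many copies of each finite tensor word in $\mathcal O$ and $\mathcal O^*$. Then $Y\oplus T\cong Y$ for any countable sum $T$ of such words.

For $k\geq0$, let $N_k$ be a copy of $Y$. Let $U_k$ and $U_k'$ be copies of $Y\oplus Y^*$, each identified with its dual in the natural way. Write $2X$ for $X\oplus X$, and put
\[
E_k=E(2U_{k+1},\,2U'_{k+1}),\qquad G_k=E(N_{k+1}\oplus U_{k+1},\,N_{k+1}^*\oplus U'_{k+1}).
\]
The absorbing property of $Y$ lets us fix identifications in $\catV$:
\begin{equation}\label{EQ:tower}
\begin{gathered}
N_k=N_{k+1}\oplus G_k\oplus G_k^*,\\
U_k=U_{k+1}\oplus E_k\oplus E_k^*,\qquad U'_k=U'_{k+1}\oplus E_k\oplus E_k^* .
\end{gathered}
\end{equation}
We build the last two from an isomorphism $Y\cong Y\oplus E_k$ and its adjoint, so that they respect the self-dualities.

For $k\geq1$, define $\catD_k$ as follows. Start with the semisimple category on four pairwise nonisomorphic simple objects $N_k,N_k^*,U_k,U_k'$, each with endomorphism ring $K$. Adjoin $E_{k-1},E_{k-1}^*,\dots,E_0,E_0^*$ in turn, and then $G_{k-1},G_{k-1}^*,\dots,G_0,G_0^*$. At each step, \eqref{EQ:tower} supplies the objects $B$ and $C$.

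Each $\catD_k$ is regular and stable under duality. Its generators belong to $\catD_{k+1}$, so $\catD_k$ is a non-full subcategory of $\catD_{k+1}$. Let $\catC$ be the union, and put
\[
A=\End_\catC(N_0\oplus N_0^*\oplus U_0\oplus U_0').
\]
This is a regular algebra, and taking adjoints gives it a $K$-linear involution. The displayed object generates $\catC$. So $\catC$ is equivalent to the category of $A$-modules, and dual objects correspond to dual modules.

\begin{proof}[Proof of Theorem~\ref{TH:counter}]
\Step1 We compute $K_0$. By Lemma~\ref{LM:toeplitz}(iv) and \eqref{EQ:tower}, the relations in $K_0(\catD_k)$ are generated by
\[
[N_k]-[N_k^*]=[U_k']-[U_k]=:\delta,\qquad2\delta=0 .
\]
So $K_0(\catD_k)$ is the direct sum of $\langle\delta\rangle\cong\Z/2\Z$ and the free abelian group on $[N_k]$, $[U_k]$ and the classes of the $4k$ adjoined objects. By \eqref{EQ:tower}, the map $K_0(\catD_k)\to K_0(\catD_{k+1})$ is injective and preserves $\delta$.

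\Step2 The following isomorphisms hold in $\catC$ for all $k$:
\begin{equation}\label{EQ:relations}
\begin{gathered}
2U_k\cong2U_k',\qquad N_k\oplus U_k\cong N_k^*\oplus U_k',\\
N_k^*\oplus U_k\cong N_k\oplus U_k',\qquad2N_k\cong2N_k^* .
\end{gathered}
\end{equation}
The first two follow from \eqref{EQ:tower} and Lemma~\ref{LM:toeplitz}(iii), applied to $E_k$ and $G_k$. The third is dual to the second. For the fourth, note that $U_{k+1}$ is a summand of $G_k$, and that
\[
2N_{k+1}\oplus2U_{k+1}\cong2N_{k+1}^*\oplus2U'_{k+1}\cong2N_{k+1}^*\oplus2U_{k+1}.
\]
Now use \eqref{EQ:tower} again.

\Step3 We show that $A$ is unit-regular. It suffices to prove that objects $X,X'\in\catD_k$ with the same class in $K_0(\catD_k)$ become isomorphic in $\catC$.

Their ranks at the last adjunction agree, since the rank is the coefficient of the last adjoined object. By Lemma~\ref{LM:toeplitz}(ii), we may remove a common summand and pass to objects of the preceding category. These again have the same class in $K_0(\catD_k)$. Repeating this, we reduce to objects of the form
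\[
aN_k\oplus a'N_k^*\oplus bU_k\oplus b'U_k' .
\]
The class of such an object determines $a+a'$, $b+b'$ and the parity of $a'+b'$. The first and last relations of \eqref{EQ:relations} reduce $a'$ and $b'$ to $0$ or $1$. The other two then show that these three invariants determine the object up to isomorphism.

\Step4 Take $N=N_0$, $U=U_0$ and $U'=U_0'$. By \eqref{EQ:relations},
\[
\Hyp(U)\perp\Hyp(N)\cong\Hyp(U')\perp\Hyp(N^*)\cong\Hyp(U')\perp\Hyp(N).
\]
Suppose that $\Hyp(U)\cong\Hyp(U')$. By Lemma~\ref{LM:normal}, we have $U\cong X_1\oplus X_2$ and $U'\cong X_1\oplus X_2^*$ in some $\catD_k$. Hence $\delta=[X_2^*]-[X_2]$.

The subcategory of $\catD_k$ obtained from $U_k$ and $U_k'$ by adjoining only the $E_j$ and $E_j^*$ is full and closed under summands. It contains $U$, so it contains $X_2$. By Lemma~\ref{LM:toeplitz}(iv), $[X_2]$ is a combination of $[U_k]$, $[U_k']$ and the classes $[E_j],[E_j^*]$. Since $U_k$ and $U_k'$ are self-dual, $\delta=[X_2^*]-[X_2]$ lies in the span of the $[E_j]$ and $[E_j^*]$. This contradicts Step~1.
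\end{proof}

\begin{remark}
Theorem~\ref{TH:criterion} applies to every ring, but we have made it explicit only for the classes treated above. We do not know whether, over an arbitrary exchange ring, cancellation of unimodular spaces implies Witt's Theorem. It does over regular rings, by Proposition~\ref{PR:regular}.
\end{remark}

\end{document}
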